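\documentclass[twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Narrowing the Bell-nonlocality threshold of anisotropic two-qutrit states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how much white noise the Bell nonlocality of two qutrits can tolerate. We work with the anisotropic two-qutrit states (AITTSs) of Liu \textit{et al.}, which mix a pure state of weight $p$ with white noise and violate the CGLMP inequality only for $p>0.6861$. Three results are proved analytically. (i) Every two-qutrit state whose fidelity with a maximally entangled state is at least $0.6994$ violates a Bell inequality. In particular, the isotropic state is nonlocal for $p\geq 0.6618$. To our knowledge, the best earlier values were $0.6962$ for this state and $0.6821$ for any two-qutrit state. (ii) Every AITTS with entanglement negativity at least $0.55$ is Bell nonlocal. (iii) The isotropic state has a local model for all projective measurements when $p\leq 0.4953$, beyond its steering threshold $5/12$. This model yields an explicit local region for every AITTS.

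\textbf{Keywords:} Bell nonlocality; qutrit; white noise; local hidden variables; Grothendieck inequality
\end{abstract}

\maketitle

\section{Introduction}

Entanglement, steering and Bell nonlocality are different quantum resources, and noise destroys them at different rates \cite{Werner,WJD}. A standard way to compare them is to mix a pure state of weight $p$, the visibility, with white noise. Bell nonlocality is the hardest of the three to locate. An upper bound on its threshold needs a Bell inequality, and a lower bound needs a local model for all measurements at once.

For two qubits the problem is closely tied to the Grothendieck constant $K_G(3)$. Ac\'{\i}n, Gisin and Toner used this link to obtain a local model beyond the steering threshold \cite{AGT}. V\'{e}rtesi then showed that inequalities with many settings tolerate more noise than the CHSH inequality \cite{Vertesi}. The two-qubit threshold is now known to within $0.01$ \cite{Designolle}.

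Much less is known for two qutrits. In 2000, Kaszlikowski \textit{et al.} found that the isotropic state is nonlocal for $p>0.6962$ \cite{Kaszlikowski}, the value given by the Collins-Gisin-Linden-Massar-Popescu (CGLMP) inequality \cite{CGLMP}. Ac\'{\i}n \textit{et al.} reached $0.6861$ with a non-maximally entangled state, and $8/(9\sqrt2-1)\simeq0.6821$ with a state of Schmidt number two and the CHSH inequality \cite{ADGL}. Gruca, Laskowski and \.{Z}ukowski searched numerically over all pure states, with up to four settings, and found nothing lower \cite{Gruca}. Replacing CHSH by the best qubit inequalities gives $8/(9K_G(3)-1)$ for the same state. This is about $0.671$ with the certified bound $K_G(3)\geq1.436$ \cite{Designolle}. Deng, Zhou and Chen asked whether some multi-setting inequality for two qutrits is stronger than CGLMP \cite{Deng}. We know of no earlier example for the isotropic state. The Khot-Vishnoi game helps only in large dimension or with many copies \cite{Palazuelos}.

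On the local side, Almeida \textit{et al.} \cite{Almeida} and Wiseman, Jones and Doherty \cite{WJD} gave a model for the isotropic state with $p\leq5/12$. This is the exact steering threshold for projective measurements \cite{WJD}, so no local-hidden-state model can go further.

Recently, Liu \textit{et al.} compared entanglement, Wigner negativity and Bell nonlocality for the anisotropic two-qutrit states (AITTSs) \cite{Liu}. With fixed CGLMP measurements, they found violations only for Schmidt number three and $p>0.686141$. They also observed that larger entanglement need not give a larger violation.

Here we tighten both bounds. For the critical visibility $p_c$ of the isotropic state under projective measurements, the interval $[0.4166,0.6962]$ is reduced to
\begin{equation}
0.4953\leq p_c\leq0.6618 .\label{main}
\end{equation}
Both ends extend to explicit regions of AITTSs.

Our Bell inequality combines \.{Z}ukowski's use of all measurement settings \cite{Zukowski} with the equal-setting penalty by which Davie and Reeds bounded the Grothendieck constant \cite{DavieReeds}. Our local model splits a response function into a linear part and a remainder, following Rietz \cite{Rietz}, and cancels the remainder by Krivine's rounding \cite{Krivine}. These ideas were developed for two outcomes. The three-outcome constructions and their evaluation are the contribution of this work.

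Section II fixes the notation. Section III collects the facts we need on entanglement and Wigner negativity. Section IV proves the Bell inequality, and Sec.~V builds the local model. Section VI concludes, and the longer calculations are in the Appendix.

\section{Anisotropic two-qutrit states}

The AITTSs are \cite{Liu}
\begin{equation}
\rho_{aiso}=p|\psi\rangle\langle\psi|+\epsilon\,1_9,\qquad\epsilon=\frac{1-p}{9},
\end{equation}
where $|\psi\rangle=\sum_{j=0}^2c_j|jj\rangle$ and
\[
(c_0,c_1,c_2)=(\sin\theta\cos\phi,\ \sin\theta\sin\phi,\ \cos\theta).
\]
Let $m_0\geq m_1\geq m_2$ be the numbers $|c_j|$ in decreasing order. Entanglement and nonlocality are unchanged by local unitaries, so for these two properties we may take $c_j=m_j$. Our statements about them therefore cover all pure two-qutrit states with white noise. The choice $c_j=1/\sqrt3$ gives the maximally entangled state $|\Phi_3^+\rangle$ and the isotropic state $\rho_{iso}$. We write $\Phi=|\Phi_3^+\rangle\langle\Phi_3^+|$, $u_+=\max(u,0)$, and $\|\cdot\|$ for the Hilbert-Schmidt norm.

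Alice measures an orthonormal basis $U=\{|u_a\rangle\}_{a=1}^3$. Bob's setting is a basis $V=\{|v_b\rangle\}_{b=1}^3$, and he measures its complex conjugate. For $\rho_{iso}$ the joint probabilities are
\begin{equation}
P(a,b|U,V)=\frac19+\frac p3\,T_{ab}(U,V),\label{Piso}
\end{equation}
where $T_{ab}(U,V)=|\langle u_a|v_b\rangle|^2-1/3$.

A state is called \textit{local} if, for all $U$ and $V$, its probabilities have the form $\mathbb{E}[A_a^UB_b^V]$. Here $A^U$ and $B^V$ are probability vectors that depend on a shared random variable, and $\mathbb E$ is the average. Other projective measurements follow by merging outcomes. Separable states are local, and so are mixtures of local states. We use the same word for positive multiples of local states.

For a Haar-random unit vector $|u\rangle$ in $\mathbb C^3$ we shall need
\begin{align}
\mathbb E\,\langle u|X|u\rangle\,|u\rangle\langle u|&=\tfrac1{12}(X+1_3\,\mathrm{Tr}X),\label{Haar1}\\
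\mathbb E\,|u\rangle\langle u|\otimes|u^*\rangle\langle u^*|&=\tfrac1{12}(1_9+3\Phi).\label{Haar2}
\end{align}

\section{Entanglement and Wigner negativity of AITTSs}

The partial transpose of $\rho_{aiso}$ has eigenvalues $pm_j^2+\epsilon$ and $\epsilon\pm pm_jm_k$ ($j<k$). The entanglement negativity is therefore \cite{Liu}
\begin{equation}
\mathcal E(\rho_{aiso})=\sum_{j<k}(pm_jm_k-\epsilon)_+ ,\label{neg}
\end{equation}
and its value at $p=1$ is $\mathcal E_\psi=m_0m_1+m_0m_2+m_1m_2$. The state is entangled exactly when $p>1/(1+9m_0m_1)$ \cite{VT}.

If only one term of Eq.~(\ref{neg}) is positive, then $\mathcal E\leq m_0m_1\leq1/2$. If exactly two are positive, then $pm_1m_2\leq\epsilon$ and
\[
\mathcal E=pm_0(m_1+m_2)-2\epsilon\leq p\left(\tfrac12+m_1m_2\right)-2\epsilon\leq\tfrac12 .
\]
Hence
\begin{equation}
\mathcal E(\rho_{aiso})>\tfrac12\ \Longrightarrow\ \mathcal E(\rho_{aiso})=p\,\mathcal E_\psi-3\epsilon .\label{neg3}
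\end{equation}

For the discrete Wigner function we use Gross's phase-point operators $\sum_l\omega^{2kl}|j+l\rangle\langle j-l|$, with $\omega=e^{2\pi i/3}$ and indices modulo 3 \cite{Gross}. The phase convention of Ref.~\cite{Liu} is different and gives different values. At the point $(j,k;j',k')$, direct substitution gives
\[
9W=\epsilon+p\,\delta_{jj'}\Big[c_j^2+2c_{j+1}c_{j+2}\cos\frac{2\pi(k+k')}{3}\Big].
\]
Thus $\rho_{iso}$ has no Wigner negativity for any $p$. The AITTS with $c=(1,1,-1)/\sqrt3$, which is locally equivalent to it, is Wigner negative for $p>1/4$.

\section{Bell nonlocality of AITTSs}

\subsection{A Bell inequality with many settings}

Give both observers the same list of settings $U_1,\dots,U_N$, and define
\begin{align}
\mathcal J_N={}&\frac{20}{N^2}\sum_{i,j=1}^N\sum_{a,b}T_{ab}(U_i,U_j)\,P(a,b|U_i,U_j)\notag\\
&-\frac1N\sum_{i=1}^N\sum_aP(a,a|U_i,U_i).\label{J}
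\end{align}
The first term rewards outcomes whose vectors have a large overlap. A local strategy can maximize it only by agreeing almost always on equal settings, and the second term penalizes this agreement.

\textbf{Theorem 1.} \textit{Let $U_1,U_2,\dots$ be independent Haar-random bases. With probability one, the following two statements hold.}

\textit{(a) For every two-qutrit state $\rho$,}
\begin{equation}
\lim_{N\to\infty}\mathcal J_N(\rho)=3\,\mathrm{Tr}(\rho\,\Phi)-\tfrac23 .\label{Jq}
\end{equation}

\textit{(b) For all sufficiently large $N$, every local model satisfies}
\begin{equation}
\mathcal J_N\leq1.4314 .\label{Bell}
\end{equation}

Randomness serves only to choose the list. Once the list is fixed, Eq.~(\ref{Bell}) is an ordinary Bell inequality with finitely many settings.

\textit{Proof of (a).} Let $\Pi_{ia}$ be the projectors of $U_i$. Let $G_1,\dots,G_8$ be an orthonormal basis of the traceless Hermitian matrices, so that
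\[
T_{ab}(U_i,U_j)=\sum_k\mathrm{Tr}(\Pi_{ia}G_k)\,\mathrm{Tr}(\Pi_{jb}G_k).
\]
The Bell operator of Eq.~(\ref{J}) is then
\[
20\sum_kM_k\otimes M_k^*-\frac1N\sum_{i,a}\Pi_{ia}\otimes\Pi_{ia}^*,
\]
with $M_k=N^{-1}\sum_{i,a}\mathrm{Tr}(\Pi_{ia}G_k)\Pi_{ia}$. By the strong law of large numbers and Eqs.~(\ref{Haar1}) and (\ref{Haar2}), $M_k$ tends to $G_k/4$ and the last average tends to $(1_9+3\Phi)/4$. Since $\sum_kG_k\otimes G_k^*=3\Phi-1_9/3$, the Bell operator tends to
\[
\tfrac54\left(3\Phi-\tfrac13 1_9\right)-\tfrac14(1_9+3\Phi)=3\Phi-\tfrac23 1_9 .\qquad\square
\]

\textit{Proof of (b).} It suffices to consider deterministic outcomes $a_i$ and $b_i$. Put $\lambda=1/20$ and
\[
\sigma_A=\frac1N\sum_i\Pi_{ia_i}-\frac{1_3}3,\qquad\sigma_B=\frac1N\sum_i\Pi_{ib_i}-\frac{1_3}3 .
\]
Let $g$ be the fraction of indices with $a_i=b_i$, and let $H=(\sigma_A+\sigma_B)/2$. Then
\begin{align}
\frac{\mathcal J_N}{20}&=\mathrm{Tr}(\sigma_A\sigma_B)-\lambda g\notag\\
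&=\|H\|^2-\tfrac14\|\sigma_A-\sigma_B\|^2-\lambda g .\label{det}
\end{align}
If $\|H\|^2\leq0.07$, then $\mathcal J_N\leq1.4$. Otherwise $H$ lies in the compact set $\mathcal C$ of traceless Hermitian matrices with $0.07\leq\|H\|^2\leq2/3$.

For a basis $U$, let $h_a=\langle u_a|H|u_a\rangle$. Denote the sorted values by $h_{(1)}\geq h_{(2)}\geq h_{(3)}$, and put $s=h_{(1)}-h_{(2)}$. The best pair of outcomes for this basis earns
\begin{align}
\Lambda(H,U)&=\max_{a,b}\,(h_a+h_b-\lambda\delta_{ab})\notag\\
&=2h_{(1)}-\lambda+(\lambda-s)_+ .
\end{align}
Writing $\|H\|^2=\mathrm{Tr}[H(\sigma_A+\sigma_B)]-\|H\|^2$ in Eq.~(\ref{det}), we obtain
\begin{equation}
\frac{\mathcal J_N}{20}\leq\max_{H\in\mathcal C}\Big[\frac1N\sum_i\Lambda(H,U_i)-\|H\|^2\Big].\label{emp}
\end{equation}
The function $\Lambda$ is 2-Lipschitz in $H$. Applying the strong law on a countable dense subset of $\mathcal C$ therefore shows that the bracket converges uniformly on $\mathcal C$, with probability one, to
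\begin{equation}
\Gamma(H)=2\,\mathbb E\,h_{(1)}-\lambda+\mathbb E(\lambda-s)_+-\|H\|^2 .\label{Gamma}
\end{equation}
Appendices A and B prove that $\Gamma\leq0.0715699$ on $\mathcal C$. Since $20\times0.0715699<1.4314$, Eq.~(\ref{Bell}) follows. $\square$

The constant in Eq.~(\ref{Bell}) is sharp to the digits shown. Take $H=\frac{13}{32}(|0\rangle\langle0|-1_3/3)$, for which Appendix B gives $20\,\Gamma(H)>1.43139$. For each setting, choose a pair of outcomes that attains $\Lambda(H,U_i)$, and assign them to the two observers by an independent fair coin. Then $\sigma_A-\sigma_B\to0$. Equation (\ref{det}), together with $\|X\|^2\geq2\,\mathrm{Tr}(HX)-\|H\|^2$ for $X=(\sigma_A+\sigma_B)/2$, shows that this strategy reaches at least $20\,\Gamma(H)$ in the limit.

\subsection{The nonlocal region}

Equations (\ref{Jq}) and (\ref{Bell}) give a violation whenever $\mathrm{Tr}(\rho\,\Phi)\geq0.6994$. Local unitaries can be absorbed into the measurements, so $|\Phi_3^+\rangle$ may be replaced by any maximally entangled state.

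For an AITTS with $c_j=m_j$ we have $\mathrm{Tr}(\rho_{aiso}\Phi)=p(1+2\mathcal E_\psi)/3+\epsilon$. Its limiting Bell value is
\begin{equation}
\tfrac13+2(p\,\mathcal E_\psi-3\epsilon)=\tfrac13\big[2p(1+3\mathcal E_\psi)-1\big].
\end{equation}
By Eq.~(\ref{neg3}), this equals $\frac13+2\mathcal E(\rho_{aiso})$ whenever $\mathcal E(\rho_{aiso})>1/2$. We have proved the following.

\textbf{Corollary 1.} \textit{An AITTS is Bell nonlocal if}
\begin{equation}
p>\frac{2.6471}{1+3\mathcal E_\psi}.\label{nonlocal}
\end{equation}
\textit{In particular, every AITTS with $\mathcal E(\rho_{aiso})\geq0.55$ is nonlocal, and $\rho_{iso}$ is nonlocal for $p\geq0.6618$.}

Condition (\ref{nonlocal}) is strongest near the isotropic state. It does not detect states of Schmidt number two, for which the CHSH inequality remains available \cite{ADGL}.

\section{Bell locality of AITTSs}

\subsection{A local model beyond steering}

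In a local-hidden-state model, one observer responds linearly, according to the Born rule. We let both observers respond nonlinearly. This strengthens the correlations but adds an unwanted term, which a second model removes exactly.

\textbf{Theorem 2.} \textit{The isotropic state is local for all projective measurements when $p\leq p_0$, where}
\begin{equation}
p_0=\frac{\alpha^2}{4}\Big[1+\frac{4\pi\eta}{3\ln(1+\sqrt2)}\Big]^{-1}=0.49533\ldots,\label{p0}
\end{equation}
\textit{with $\alpha=1.528$ and $\eta=0.037536$.}

\textit{Proof.} There are three steps.

(L1) \textit{The first model.} The shared variable is a Haar-random unit vector $|\chi\rangle\in\mathbb C^3$. For a basis $U$, now let $h_a=|\langle u_a|\chi\rangle|^2$, and put
\[
s=h_{(1)}-h_{(2)},\qquad q=1-3h_{(3)} .
\]
The vector $h$ is uniform on the probability simplex, so $(s,q)$ is uniform on $0\leq s\leq q\leq1$. Thus $s$ and $q$ have densities $2(1-u)$ and $2u$ on $[0,1]$.

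Let $\varphi(u)=\min(5u/2,1)$. Alice gives the outcomes with the largest, middle and smallest $h_a$ the probabilities
\begin{equation}
A^U=\tfrac13(1,1,1)+\tfrac{\varphi(s)}2(1,-1,0)+\tfrac{\varphi(q)}6(1,1,-2).\label{resp}
\end{equation}
They are nonnegative because $0\leq\varphi(s)\leq\varphi(q)\leq1$. Bob applies the same rule to $V$. With $\varphi(u)=u$, Eq.~(\ref{resp}) would return $h$ itself. The last two vectors in Eq.~(\ref{resp}) are orthogonal, and so
\begin{align*}
\mathbb E\sum_a(h_a-\tfrac13)^2&=\int_0^1u^2(1-\tfrac{2u}3)\,du=\tfrac16,\\
\mathbb E\sum_a(A_a-\tfrac13)(h_a-\tfrac13)&=\int_0^1u\varphi\,(1-\tfrac{2u}3)\,du=\tfrac{191}{750},\\
\mathbb E\sum_a(A_a-\tfrac13)^2&=\int_0^1\varphi^2(1-\tfrac{2u}3)\,du=\tfrac{32}{75}.
\end{align*}

Define the remainder $R_a^U$ by
\[
A_a^U=\tfrac13+\alpha(h_a-\tfrac13)+R_a^U,\qquad\alpha=6\times\tfrac{191}{750}.
\]
We regard it as a vector in the real Hilbert space $\mathcal K$ with $\langle f,f'\rangle=\mathbb E[ff']$. The three averages above give
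\[
\mathbb E\sum_aR_a^Uh_a=0,\qquad\sum_a\langle R_a^U,R_a^U\rangle=\tfrac{32}{75}-\tfrac{\alpha^2}6=\eta .
\]
Moreover, $\sum_aR_a^U=0$, and the rule is symmetric under permutations of the outcomes. It follows that $\mathbb E R_a^U=0$, that $\mathbb E[R_a^Uh_b]=0$ for all $a$ and $b$, and that
\begin{equation}
\langle R_a^U,R_{a'}^U\rangle=\tfrac{\eta}{2}\left(\delta_{aa'}-\tfrac13\right).\label{Gram}
\end{equation}

For any $|v\rangle$, averaging $|\langle v|\chi\rangle|^2$ over the phases of the $\langle u_b|\chi\rangle$ gives $\sum_b|\langle v|u_b\rangle|^2h_b$. Hence $R_a^U$ is orthogonal to the linear part of the response in every other basis as well. Using Eq.~(\ref{Haar1}) for the linear parts, the first model produces
\begin{equation}
P_1(a,b|U,V)=\frac19+\frac{\alpha^2}{12}T_{ab}(U,V)+\langle R_a^U,R_b^V\rangle .\label{P1}
\end{equation}

(L2) \textit{The second model.} Let $\beta=\ln(1+\sqrt2)$, so that $\sinh\beta=1$. For a unit vector $r\in\mathcal K$, Krivine's construction \cite{Krivine} sets
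\begin{align*}
S(r)&=\bigoplus_{k\geq0}\sqrt{\tfrac{\beta^{2k+1}}{(2k+1)!}}\ r^{\otimes(2k+1)},\\
S'(r)&=\bigoplus_{k\geq0}(-1)^{k+1}\sqrt{\tfrac{\beta^{2k+1}}{(2k+1)!}}\ r^{\otimes(2k+1)} .
\end{align*}
Both are unit vectors and odd in $r$, and $\langle S(r),S'(r')\rangle=-\sin(\beta\langle r,r'\rangle)$.

The shared variable is now a centered Gaussian process $G$, linear on this direct sum, with $\mathbb E[G(f)G(f')]=\langle f,f'\rangle$. For unit vectors, the signs of $G(f)$ and $G(f')$ have correlation $\frac2\pi\arcsin\langle f,f'\rangle$. By Eq.~(\ref{Gram}), the vectors $r^U_{aa'}=(R_a^U-R_{a'}^U)/\sqrt\eta$ have unit length for $a\neq a'$. Define
\[
\xi_{aa'}=\mathrm{sgn}\,G\big(S(r^U_{aa'})\big),\qquad\zeta_{bb'}=\mathrm{sgn}\,G\big(S'(r^V_{bb'})\big).
\]
These signs are antisymmetric in their indices. Since $\beta<\pi/2$,
\begin{equation}
\mathbb E[\xi_{aa'}\zeta_{bb'}]=-\frac{2\beta}{\pi}\langle r^U_{aa'},r^V_{bb'}\rangle .\label{signs}
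\end{equation}

Alice picks a pair $\{a,a'\}$ uniformly at random. She outputs $a$ if $\xi_{aa'}=1$ and $a'$ otherwise, so
\[
A_a=\tfrac13+\tfrac16\sum_{a'\neq a}\xi_{aa'} .
\]
Bob outputs the $b$ for which $\zeta_{bb'}=1$ for both $b'\neq b$. If there is no such $b$, his signs form a cycle, and he outputs a uniformly random value. Thus
\[
B_b=\tfrac14\prod_{b'\neq b}(1+\zeta_{bb'})+\tfrac13\mathbf 1_{\rm cycle}=\tfrac14\sum_{b'\neq b}\zeta_{bb'}+E_b ,
\]
where $E_b$ is even under $G\to-G$. As $A_a-\frac13$ is odd, it is uncorrelated with $E_b$.

The covariances of Bob's Gaussian variables are $\sinh(\beta\langle r,r'\rangle)$. By Eq.~(\ref{Gram}) they are invariant under permutations of his outcomes, so $\mathbb EB_b=1/3$. Finally, $\sum_{a'\neq a}r^U_{aa'}=3R_a^U/\sqrt\eta$. Equation (\ref{signs}) now gives
\begin{align}
P_2(a,b|U,V)&=\frac19+\frac1{24}\sum_{a'\neq a}\sum_{b'\neq b}\mathbb E[\xi_{aa'}\zeta_{bb'}]\notag\\
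&=\frac19-\frac{3\beta}{4\pi\eta}\langle R_a^U,R_b^V\rangle .\label{P2}
\end{align}

(L3) \textit{The mixture.} Mix $P_1$ and $P_2$ in the ratio $1:4\pi\eta/(3\beta)$. The remainders in Eqs.~(\ref{P1}) and (\ref{P2}) cancel, and Eq.~(\ref{Piso}) is left with $p=p_0$. Adding white noise gives every smaller $p$. $\square$

Consequently, for $5/12<p\leq p_0$ the isotropic state is steerable, although no projective measurements on it violate any Bell inequality.

\subsection{The local region}

Appendix C writes an AITTS as a sum of four kinds of local terms: an isotropic state covered by Theorem 2, a two-qubit Werner state, two separable blocks, and a diagonal operator. This gives the following result.

\textbf{Corollary 2.} \textit{An AITTS is local for all projective measurements if $p\leq1/(1+9\nu)$, where}
\begin{equation}
\nu=0.34\,m_1m_2+\max(D_1,D_2),\label{nu}
\end{equation}
\textit{with $D_1=m_0m_1-m_1(m_1+m_2)/2$ and $D_2=m_2(m_0-m_2)$. Moreover, $p\rho+(1-p)1_9/9$ is local for every two-qutrit state $\rho$ when $p\leq0.264$.}

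For comparison, Ref.~\cite{Almeida} shows that $\frac5{12}|\psi\rangle\langle\psi|+\frac7{12}\rho_A\otimes1_3/3$ is local, where $\rho_A$ is the reduced state of $|\psi\rangle$. Adding diagonal noise to it covers $p\leq5/(5+21m_0^2)$. The resulting bound for all states is $5/26\simeq0.192$. The older state-dependent bound remains slightly better near $m=(1,1,0)/\sqrt2$.

Table~\ref{tab} compares the bounds for the three states of Schmidt number three discussed in Ref.~\cite{Liu}. The second of them is the state that maximizes the CGLMP value.

\begin{table}[tb]
\caption{Visibilities up to which an AITTS is known to be local, and above which it is known to be nonlocal. The CGLMP column uses the measurements of Ref.~\cite{Liu}.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccc}
&\multicolumn{2}{c}{Local}&\multicolumn{2}{c}{Nonlocal}\\
$m$ (unnormalized)&Ref.~\cite{Almeida}&Here&Here&CGLMP\\
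\hline
$(1,1,1)$&0.4167&0.4953&0.6618&0.6962\\
$(1,1,0.7923)$&0.3849&0.4022&0.6701&0.6861\\
$(\sqrt3,\sqrt2,1)$&0.3226&0.3527&0.6970&0.7032
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Conclusions and discussions}

We have bounded the Bell nonlocality of the AITTSs from both sides. The main conclusions are these.

(1) Two qutrits can be Bell nonlocal at a visibility below $2/3$. The limits $0.6861$ and $0.6821$ of Refs.~\cite{Liu,Gruca} are limits of the inequalities tested there, and they are passed when more settings are allowed. The isotropic state also answers the question of Ref.~\cite{Deng} affirmatively.

(2) Enough entanglement does force nonlocality in this family. An entanglement negativity of $0.55$ suffices, and in that range our limiting Bell value is exactly $\frac13+2\mathcal E$. Wigner negativity plays no such role. By Secs.~III to V, there are nonlocal AITTSs without it and local AITTSs with it.

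(3) Under projective measurements, steering and Bell nonlocality of the isotropic two-qutrit state have different thresholds. The interval containing the Bell threshold shrinks from width $0.28$ to width $0.17$.

The exact value of $p_c$ remains open. We have not determined how many settings are needed to violate Eq.~(\ref{Bell}) below the CGLMP threshold, and our local model does not cover general POVMs.

\section*{Appendix}

\textbf{Appendix A}: Diagonal of $H$ in a random basis

Let $H$ be traceless, with eigenvalues $\mu_1>\mu_2>\mu_3$ and gaps $x=\mu_1-\mu_2$ and $y=\mu_2-\mu_3$. Degenerate cases follow by continuity. We have
\[
\mu_1=\tfrac{2x+y}3,\quad\mu_3=-\tfrac{x+2y}3,\quad\|H\|^2=\tfrac23(x^2+xy+y^2).
\]

Write $H$ in a Haar-random basis, with diagonal entries $h_1,h_2,h_3$. Let $n_1\geq n_2$ be the eigenvalues of its upper left $2\times2$ block. It is known \cite{Baryshnikov} that $(n_1,n_2,h_1)$ is uniformly distributed on the Gelfand-Tsetlin polytope
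\[
\mu_1\geq n_1\geq\mu_2\geq n_2\geq\mu_3,\qquad n_1\geq h_1\geq n_2 ,
\]
whose volume is $xy(x+y)/2$. Note that $h_3=-n_1-n_2$.

Fix $h_1\geq h_2\geq h_3$. Then $n_1$ ranges over
\[
\max(\mu_2,\,-h_3-\mu_2,\,h_1)\leq n_1\leq\min(\mu_1,\,-h_3-\mu_3).
\]
The six differences between an upper and a lower limit are $x$, $y$, $\mu_1-h_1$, $h_3-\mu_3$, $\mu_1-h_3$ and $h_2-\mu_3$. The last two can be dropped from the minimum, so the interval has length
\[
\ell=\min(x,\,y,\,\mu_1-h_1,\,h_3-\mu_3)_+ .
\]
Let $s=h_{(1)}-h_{(2)}$ and $t=h_{(2)}-h_{(3)}$. There are six equally likely orderings, and $ds\,dt=3\,dh_1dh_3$. Hence $(s,t)$ has density $4\ell/[xy(x+y)]$ on $s,t\geq0$.

The length $\ell$ is the measure of the set of $r\in[0,\min(x,y)]$ such that
\[
2s+t\leq2x+y-3r,\qquad s+2t\leq x+2y-3r .
\]
For fixed $r$ and $s$, the admissible $t\geq0$ fill an interval of length
\[
2\left(x+\tfrac y2-\tfrac{3r}2-s\right)_+-\tfrac32(x-r-s)_+ ,
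\]
which is nonincreasing in $s$. Integrating over $r$, we find that $s$ has the nonincreasing density
\begin{align}
f_{x,y}(s)={}&\frac{1}{3xy(x+y)}\Big[8\left(x+\tfrac y2-s\right)_+^2-9(x-s)_+^2\notag\\
&+(x-y-s)_+^2-8\left(\tfrac{y-x}2-s\right)_+^2\Big].\tag{A.1}
\end{align}
Replacing $H$ by $-H$ shows that $t$ has density $f_{y,x}$.

Suppose $x\geq y$. Using $\int_0^\infty s(a-s)_+^2ds=a_+^4/12$, we obtain
\begin{align*}
36x(x+y)\,\mathbb Es&=12x^3+18x^2y+\tfrac32y^3,\\
36x(x+y)\,\mathbb Et&=6x^3+9x^2y+18xy^2-\tfrac32y^3 .
\end{align*}
Put $z=x+y/2$ and $Q=x(x+y)=z^2-y^2/4$. Since $h_{(1)}=(2s+t)/3$,
\begin{equation}
2\,\mathbb E\,h_{(1)}=\frac59z+\frac{zy^2}{18Q}\qquad(x\geq y).\tag{A.2}
\end{equation}

\textbf{Appendix B}: Maximum of $\Gamma$ in Eq.~(\ref{Gamma})

Throughout, $\lambda=1/20$ and $\|H\|^2\geq0.07$.

(1) \textit{The case $x\geq y$.} Here $\|H\|^2=\frac23z^2+\frac12y^2$ and $y\leq2z/3$. Therefore $Q\geq\frac89z^2$ and $\|H\|^2\leq\frac89z^2$. It follows that $z\geq0.28$ and $x\geq2z/3>\lambda$.

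For $0\leq s\leq x$, replacing $(x-y-s)_+^2$ by $(x-y-s)^2$ in Eq.~(A.1) gives $f_{x,y}(s)\leq2(z-s)/Q$. Using $1/Q=1/z^2+y^2/(4z^2Q)$, we get
\[
\mathbb E(\lambda-s)_+\leq\frac{z\lambda^2-\lambda^3/3}{Q}\leq\frac{\lambda^2}z-\frac{\lambda^3}{3z^2}+\frac{\lambda^2y^2}{4zQ}.
\]
Together with Eq.~(A.2), this yields
\begin{equation}
\Gamma(H)\leq\gamma(z)+y^2\Big[\frac1{16z}+\frac{9\lambda^2}{32z^3}-\frac12\Big],\tag{B.1}
\end{equation}
where
\[
\gamma(z)=\frac59z-\frac23z^2-\lambda+\frac{\lambda^2}z-\frac{\lambda^3}{3z^2}.
\]
For $y=0$ every step is an equality, so $\Gamma(H)=\gamma(z)$.

For $z\geq0.28$, the bracket in Eq.~(B.1) is at most $0.224+0.033-0.5<0$. In the same range, $\gamma''(z)\leq-\frac43+2\lambda^2/z^3<-1$. At $z_0=13/32$ we have
\begin{align*}
\gamma(z_0)&=\tfrac{65}{288}-\tfrac{169}{1536}-\tfrac1{20}+\tfrac2{325}-\tfrac{16}{63375}\\
&=0.07156978\ldots
\end{align*}
and $|\gamma'(z_0)|<2\times10^{-5}$. Hence
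\[
\Gamma(H)\leq\gamma(z_0)+\tfrac12\gamma'(z_0)^2<0.0715699 .
\]

(2) \textit{The case $x\leq y$.} Put $v=x+y$. Then $\frac12v^2\leq\|H\|^2\leq\frac23v^2$, so $v>0.32$.

Write $H=xH'+(y-x)H''$, where $H'$ and $H''$ have the same ordered eigenbasis as $H$ and have gaps $(1,1)$ and $(0,1)$. For $H'$, Eq.~(A.2) gives $2\,\mathbb Eh_{(1)}=7/8$. The matrix $H''$ equals $1_3/3$ minus a rank-one projector. The smallest coordinate of a uniform point of the simplex has mean $1/9$, so $2\,\mathbb Eh_{(1)}=4/9$ for $H''$. As $h_{(1)}$ is subadditive in the matrix, $H$ satisfies
\[
2\,\mathbb E\,h_{(1)}\leq\tfrac78x+\tfrac49(y-x)\leq\tfrac49v .
\]

By Eq.~(A.1),
\[
f_{x,y}(s)\leq f_{x,y}(0)=\frac{4y-x}{y(x+y)}\leq\frac4v ,
\]
and so $\mathbb E(\lambda-s)_+\leq2\lambda^2/v$. Altogether,
\begin{align*}
\Gamma(H)&\leq\tfrac49v-\tfrac12v^2-\lambda+\frac{2\lambda^2}v\\
&\leq\frac8{81}-0.05+\frac{0.005}{0.32}<0.065 .
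\end{align*}
This completes the proof of Theorem 1.

\textbf{Appendix C}: Proof of Corollary 2

Let $I_{jk}$ be the projector onto the span of $|jj\rangle$, $|jk\rangle$, $|kj\rangle$ and $|kk\rangle$. The following operators are local.

(1) $L_3=3\Phi+0.34\times1_9$. It is proportional to $\rho_{iso}$ with $p=1/2.02<p_0$, so Theorem 2 applies.

(2) $L_2=(|00\rangle+|11\rangle)(\langle00|+\langle11|)+\frac12I_{01}$. Up to a local unitary, it is proportional to the two-qubit Werner state of visibility $1/2$. That state has a local-hidden-state model for all POVMs \cite{ZC,Renner}, and a qutrit measurement restricts to a POVM on a qubit subspace.

(3) $L_{0k}=|00\rangle\langle kk|+|kk\rangle\langle00|+I_{0k}$ for $k=1,2$. In terms of Pauli matrices on the levels $0$ and $k$, it equals $\frac12(1+\sigma_x\otimes\sigma_x)+\frac12(1-\sigma_y\otimes\sigma_y)$, which is separable.

Take $c_j=m_j$ and define $\Delta$ by
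\begin{align}
|\psi\rangle\langle\psi|+\nu1_9={}&m_1m_2L_3+m_1(m_1-m_2)L_2\notag\\
&+(m_0-m_1)(m_1L_{01}+m_2L_{02})+\Delta .\tag{C.1}
\end{align}
The off-diagonal entries of the other terms match, so $\Delta$ is diagonal in the product basis. With $D=\max(D_1,D_2)$, its entries are
\begin{align*}
|00\rangle:&\quad D-D_1+(m_0-m_1)(m_0+m_1-m_2),\\
|01\rangle,|10\rangle,|11\rangle:&\quad D-D_1,\\
|02\rangle,|20\rangle:&\quad D-D_2+m_2(m_1-m_2),\\
|22\rangle:&\quad D-D_2,\\
|12\rangle,|21\rangle:&\quad D .
\end{align*}
All are nonnegative, so $\Delta$ is separable and the operator in Eq.~(C.1) is local. It is proportional to $\rho_{aiso}$ with $p=1/(1+9\nu)$. This proves the first claim.

For the second claim, we bound the two branches of Eq.~(\ref{nu}). Each bound is the largest eigenvalue of a quadratic form in two variables:
\begin{align*}
0.34\,m_1m_2+D_1&\leq m_0m_1-\tfrac12m_1^2\leq\tfrac{\sqrt5-1}4,\\
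0.34\,m_1m_2+D_2&\leq1.06\,m_2\sqrt{m_0^2+m_1^2}-m_2^2<0.23 .
\end{align*}
Thus $1/(1+9\nu)>0.264$ for every pure state. Mixed states follow by convexity. $\square$

\end{document}
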